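\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\g{\mathfrak g}
\def\s{\mathfrak s}
\def\La{\Lambda}
\def\la{\lambda}
\def\al{\alpha}
\def\ot{\otimes}
\def\ol{\overline}
\def\Z{\mathbb Z}
\def\V{\mathcal V}
\def\B{\mathcal B}
\def\m{\mathbf m}
\def\ch{\operatorname{ch}}
\def\hgt{\operatorname{ht}}
\def\sgn{\operatorname{sgn}}
\def\tr{\operatorname{tr}}
\newcommand{\mn}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Characters of Demazure Modules of Arbitrary Level\\ and $q$-Multinomial Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the character of the Demazure module $V_t(l\La_0)$ for every affine Lie algebra, every level $l$ and every antidominant translation $t$. It is a positive sum of matrix coefficients of a quantum group of finite type, and the number of summation variables does not depend on $t$. Inhomogeneous paths are included. As an application we obtain formulae in ordinary $q$-multinomial coefficients at all levels. They cover the one-row perfect crystals of the seven nonexceptional families, and all translations in types $A^{(1)}_n$, $B^{(1)}_n$ and $A^{(2)}_{2n}$.
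\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\g$ be an affine Lie algebra and let $V_w(\La)$ be a Demazure submodule of the integrable module with highest weight $\La$. Kuniba, Misra, Okado, Takagi and Uchiyama \cite{KMOTU} expressed characters of such modules by the unrestricted one dimensional sums (1dsums) $g_j$, which run over paths of length $j$ in a perfect crystal. For one level 1 crystal in each of six classical types, they wrote $g_j$ in terms of $q$-multinomial coefficients. These formulae have no signs, and the number of summation variables does not grow with $j$. Higher levels were left open.

Formulae of this kind are known in type $A$: for $A^{(1)}_1$ at all levels \cite{FMO}, and for symmetric and antisymmetric tensors of $A^{(1)}_n$ \cite{HKKOTY}, \cite{FM}, \cite{DFMM}. For general rectangles in type $A$ there is an inclusion-exclusion formula \cite{DS}, and an inversion formula through LLT polynomials \cite{GH}. In other types one has Macdonald polynomials at $t=0$ for level 1 \cite{Ion}, \cite{LNSSS}, the $X=M$ formula for branching coefficients \cite{Na1}, and path sums with explicit energy functions \cite{Han}. There the number of variables grows with $j$. We know of no higher level analogue of the formulae of \cite{KMOTU} outside type $A$.

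In section 1 we state such a formula for all affine algebras, all levels and all antidominant translations (Theorem \ref{th:main}). Its coefficients are the natural analogues of $q$-multinomial coefficients for a simple Lie algebra $\s$ attached to $\g$ (Table 1). The proof, in section 2, uses no finite crystals. We diagonalize a transfer matrix and show that the resulting difference operator is a Demazure operator. In section 3 we obtain ordinary $q$-multinomial coefficients for a large class that contains the six families of \cite{KMOTU} at every level. We treat the vacuum boundary condition, whereas \cite{KMOTU} has all boundary conditions at level 1. Section 4 describes what is missing.

Several ingredients have antecedents. The periodic words below occur in the theory of $q$-characters \cite{FO}, and $q$-characters of Kirillov--Reshetikhin modules are written as generalized minors in \cite{Bi}. Our transfer matrix was suggested by the action of the Drinfeld Casimir element on Whittaker vectors \cite{FFJMM}. Its diagonalization is a $q$-analogue of the computation of equivariant multiplicities in \cite{BKK}. The description of Demazure operators by their poles is in the spirit of \cite{GKV}.

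\section{Demazure characters and multinomial coefficients}

\subsection{Demazure modules}

We follow \cite{Kac}. Let $\beta_0,\dots,\beta_n$ be the simple roots of $\g$, $r_0,\dots,r_n$ the simple reflections, $W$ the Weyl group and $(\,|\,)$ the normalized invariant form. The weight $\La_0$ has level 1 and $\rho$ has level $h^\vee$. Deleting the node 0 gives a finite root system with Weyl group $\ol W$, longest element $w_0$ and weight lattice $\ol P=\bigoplus_{a=1}^n\Z\varpi_a$.

We put $q=e^{-\delta}$ and allow rational multiples of $\delta$. All our formulae are identities of Laurent polynomials in a root of $q$, so we may take $q$ to be a transcendental real number $>1$. Let $R=\mathbb C[\ol P]$, the coordinate ring of a torus $\mathbb T$. Translations act by
\begin{equation}\label{transl}
t_\mu e^{\phi}=q^{(\phi|\mu)}e^\phi\quad(\phi\in\ol P),\qquad
t_\mu e^{\La_0}=e^{\La_0}\Theta_\mu,\qquad \Theta_\mu=e^\mu q^{(\mu|\mu)/2}.
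\end{equation}

The Demazure operators are $D_a=(1-e^{-\beta_a})^{-1}(1-e^{-\beta_a}r_a)$. Write an element of the extended affine Weyl group in reduced form as $t=r_{a_1}\cdots r_{a_k}\tau$, where $\tau$ permutes the simple roots. Put $D_t=D_{a_1}\cdots D_{a_k}\tau$, and let $V_t(\La)$ be the Demazure module with highest weight $\tau\La$ and extremal weight $t\La$. Then $\ch V_t(\La)=D_t(e^\La)$ \cite{Ku}.

\subsection{A periodic word}

We attach to $\g$ a simple Lie algebra $\s$ and a diagram automorphism $\sigma$ of order $|\sigma|$ as follows.

\begin{table}[h]
\caption{}
\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|ccccc|cccc|}
\hline
$\g$&$A_n^{(1)},D_n^{(1)},E_n^{(1)}$&$B_n^{(1)}$&$C_n^{(1)}$&$F_4^{(1)}$&$G_2^{(1)}$&$A_{2n}^{(2)}$&$A_{2n-1}^{(2)}$&$D_{n+1}^{(2)}$&$E_6^{(2)}$&$D_4^{(3)}$\\
$\s$&$A_n,D_n,E_n$&$A_{2n-1}$&$D_{n+1}$&$E_6$&$D_4$&$A_{2n}$&$C_n$&$B_n$&$F_4$&$G_2$\\
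$|\sigma|$&1&2&2&2&3&2&1&1&1&1\\
\hline
\end{tabular}
\end{center}
\end{table}

Let $\al_i,h_i,\omega_i,s_i$ be the simple roots, coroots, fundamental weights and reflections of $\s$. Let $w_*$ be the longest element of its Weyl group and $N$ its length. Normalize $(\,,\,)$ so that the smallest of the numbers $d_i=(\al_i,\al_i)/2$ is 1. Let $y_i(\nu)$ be the coefficient of $\al_i$ in $\nu$.

There are $n$ orbits $[i]$ of $\sigma$, which we identify with the nodes $1,\dots,n$ of $\g$ so that (I) below holds. Put
\[
X_i=e^{\varpi_{[i]}},\qquad \eta_i(\nu)=\sum_{j\in[i]}(\omega_j,\nu),\qquad
\ol\omega_i=\frac{|\sigma|}{\sharp[i]}\,\varpi_{[i]},
\]
and extend the last rule to a linear map $\nu\mapsto\ol\nu$.

Choose representatives $i_1,\dots,i_n$ of the orbits. If $\sigma=1$, list first one class of the bipartition of the Dynkin diagram and then the other. Define $i_p$ for $p\in\Z$ by $i_{p+n}=\sigma(i_p)$. This word has period $n^*=|\sigma|n$. We use four facts.

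\begin{description}
\item[(I)] Put $\zeta_a=\sum_b\big(\sum_{i\in a}h_j(\al_i)\big)\varpi_b$, where $j$ is any element of the orbit $b$. Then $\zeta_a=\beta_a$, except that $\zeta_n=\beta_n/2$ for $A^{(2)}_{2n}$. Moreover $\ol\al_i=(|\sigma|/\sharp[i])\,\zeta_{[i]}$ and $(\varpi_{[i]}|\ol\nu)=\eta_i(\nu)$.
\item[(II)] The $\ol\al_i$ span the lattice $M$ of translations in $W$. The $\ol\omega_i$ span the lattice of translations in the extended affine Weyl group, and $\ol W$ acts trivially on this lattice modulo $M$.
\item[(III)] $2N=n^*h^\vee$.
\item[(IV)] If $p\in n\Z$, then $(i_{p+1},\dots,i_{p+N})$ and $(i_p,i_{p-1},\dots,i_{p-N+1})$ are reduced words for $w_*$.
\end{description}

The first three are read off from Table 1 and \cite[Ch.~6]{Kac}. For $\sigma=1$, (IV) is \cite[V, \S6, Ex.~2]{Bou}. For $\sigma\ne1$ and any $p$, the map $s_{i_{p+1}}\cdots s_{i_{p+n}}\sigma$ is a twisted Coxeter element. By \cite[\S7]{Sp} its characteristic polynomial is, in the order of Table 1,
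\[
z^{2n-1}+1,\quad z^{n+1}+1,\quad z^6-z^3+1,\quad z^4-z^2+1,\quad (z^{2n+1}+1)/(z+1).
\]
So its $(N/n)$-th power is $-1$. Hence any $N$ consecutive letters have product $-\sigma^{-N/n}=w_*$.

For a dominant weight $\la$ of $\s$ put $t(\la)=t_{w_0\ol\la}$. By (II) these are all the antidominant translations. Their lengths add, so $D_{t(\la)}D_{t(\la')}=D_{t(\la+\la')}$.

\subsection{Character formula}

Put $v=q^{1/2}$, $v_i=v^{d_i}$ and $q_i=v_i^2$. Let $E_i,F_i$ be the generators of $U_v(\s)$, with coproduct $\Delta(G)=G\ot v_i^{h_i/2}+v_i^{-h_i/2}\ot G$ for $G=E_i,F_i$. Quantum integers $[k]$ and divided powers are the symmetric ones, in the base $v_i$.

Let $\V(\la)$ be the simple module with highest weight vector $\xi_\la$. The \emph{extremal path} is $\nu^{ex}_p=s_{i_p}\cdots s_{i_1}\la$ for $0\le p\le N$. Let $\xi^-_\la$ be the lowest weight vector obtained from $\xi_\la$ by applying divided powers of the $F_i$ along it. For an operator $O$, let $\langle O\rangle$ be the coefficient of $\xi^-_\la$ in $O\xi_\la$.

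For $\m=(m_1,\dots,m_\ell)\in\Z_{\ge0}^\ell$ we define the \emph{$\s$-multinomial coefficient}
\[
\mn{\la}{\m}=\big\langle F_{i_\ell}^{(m_\ell)}\cdots F_{i_1}^{(m_1)}\big\rangle .
\]
For $\s=A_1$ this is the symmetric $q$-multinomial coefficient. It always lies in $\Z_{\ge0}[v^{\pm1}]$. Indeed, divided power monomials are classes of graded projective modules over cyclotomic quiver Hecke algebras \cite{KK}, and the lowest weight space contains only one indecomposable class up to shift.

We identify $\m$ with the path $\nu_0=\la$, $\nu_p=\nu_{p-1}-m_p\al_{i_p}$. Put $\nu_{p-1/2}=(\nu_{p-1}+\nu_p)/2$ and $u_p=h_{i_p}(\nu_{p-1/2})\in\Z$. Let $\m'$ be a second path, of length $\ell'\le\ell$. We set
\[
Y(\m)=\prod_{p=1}^{\ell}\Big(X_{i_p}\,v^{\eta_{i_p}(\nu_{p-1/2})}\Big)^{u_p},\qquad
Q(\m,\m')=\sum_{p=1}^{\ell'}\eta_{i_p}(\nu_{p-1})\,u'_p .
\]
Note that $Q$ is bilinear in the paths $(\nu_p)$ and $(\nu'_p)$. For integers $k_1\ge\dots\ge k_K\ge0$ put
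\begin{equation}\label{Phi}
\Phi(\la_1,k_1;\dots;\la_K,k_K)=\sum_{\m^1,\dots,\m^K}q^{\sum_{c<c'}Q(\m^c,\m^{c'})}\prod_{c=1}^K\mn{\la_c}{\m^c}Y(\m^c),
\end{equation}
where $\m^c$ has length $N+nk_c$.

\begin{theorem}\label{th:main}
Let $\g$ be any affine Lie algebra. For every dominant weight $\la$ of $\s$ and every $l\ge0$,
\begin{equation}\label{hom}
\ch V_{t(\la)}(l\La_0)=e^{l\La_0}\sum_{\m\in\Z_{\ge0}^{N+ln^*}}\mn{\la}{\m}\,Y(\m).
\end{equation}
More generally, for dominant $\la_1,\dots,\la_K$ and $l_1\ge\dots\ge l_K\ge0$,
\begin{multline}\label{inhom}
D_{t(\la_1)}\,e^{(l_1-l_2)\La_0}\,D_{t(\la_2)}\,e^{(l_2-l_3)\La_0}\cdots D_{t(\la_K)}\big(e^{l_K\La_0}\big)\\
=e^{l_1\La_0}\,\Phi(\la_1,|\sigma|l_1;\dots;\la_K,|\sigma|l_K).
\end{multline}
\end{theorem}

\begin{remark}
Let $\g$ be nonexceptional, and let $B$ be the level $l$ perfect Kirillov--Reshetikhin crystal at the node $[i]$. For $\la=j\omega_i$, the left side of \eqref{hom} is, up to normalization, the series $\sum_\mu e^\mu g_j(b(l\La_0),\mu)$ of \cite{KMOTU}; see \cite{ST}. When the $\la_c$ are fundamental, the left side of \eqref{inhom} is the unrestricted 1dsum of a product of perfect crystals of levels $l_1,\dots,l_K$ \cite{Na2}. These interpretations are not used below.
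\end{remark}

\section{Transfer matrices}

\subsection{Definitions}

Let $\V$ be a finite dimensional $U_v(\s)$-module of type 1. With $i=i_p$, let $L_p$ act on a vector of weight $\nu$ by
\[
L_p=\sum_{m\ge0}\Big(X_i\,v^{\eta_i(\nu-m\al_i/2)}\Big)^{h_i(\nu)-m}F_i^{(m)} .
\]
This is an invertible matrix over $R$. We write $L_p(x)$ for its value at $x\in\mathbb T$. Put $T(p',p)=L_{p'}\cdots L_{p+1}$ and $L=T(n^*,0)$. The sum in \eqref{hom} is $\langle T(N,0)L^l\rangle$.

Order $\ol P$ by dominance, allowing rational coefficients. Each $i$ occurs $|\sigma|/\sharp[i]$ times in a period. Hence by (I), $L$ acts on weight $\nu$ as $\Theta_{\ol\nu}$ plus terms that strictly decrease $\ol\nu$. Over the fraction field of $R$ we therefore have $L=\sum_\mu\Theta_\mu\Pi_\mu$ with orthogonal idempotents $\Pi_\mu$. For $f\in R$, and for $\V=\V(\la)$ respectively, put
\[
\widehat f=\sum_\mu(t_\mu f)\,\Pi_\mu,\qquad c_\mu=\langle T(N,0)\Pi_\mu\rangle .
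\]
We shall show that $\sum_\mu c_\mu t_\mu$ agrees with $D_{t(\la)}$ on $\ol W$-invariants.

Two bookkeeping devices are needed. Define linear maps $\theta_p$ by
\[
\theta_p(\al_j)=\varpi_{[j]}+\sum_{p_0<t\le p}h_{i_t}(\al_j)\varpi_{[i_t]},
\]
where $p_0\le p$ is maximal with $i_{p_0}=j$. The sum of $h_{i_t}(\al_j)\varpi_{[i_t]}$ over any $n\,\sharp[j]$ consecutive positions is $\zeta_{[j]}$. So for $i=i_p$,
\begin{equation}\label{theta}
\theta_p(\al_i)=\varpi_{[i]},\qquad \theta_p(\nu)-\theta_{p-1}(\nu)=h_i(\nu)\varpi_{[i]}-y_i(\nu)\zeta_{[i]} .
\end{equation}
Along a path this gives
\begin{equation}\label{tele}
u_p\varpi_{[i]}=y_i(\nu_{p-1})\zeta_{[i]}+\theta_p(\nu_p)-\theta_{p-1}(\nu_{p-1}).
\end{equation}
Next put $\psi_p(\nu,\nu')=h_{i_p}(\nu)\eta_{i_p}(\nu')-\eta_{i_p}(\nu)h_{i_p}(\nu')$.

\begin{lemma}\label{le:Omega}
There are unique alternating forms $\Omega_p$ $(p\in\Z)$ such that
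\[
\Omega_p-\Omega_{p-1}=\psi_p,\qquad(\Omega_p+\Omega_{p-1})(\al_{i_p},\cdot)=0 .
\]
They have period $n^*$.
\end{lemma}

\begin{proof}
Take any alternating solution $\Sigma_p$ of the first equation, and put $\ol\Sigma_p=(\Sigma_p+\Sigma_{p-1})/2$. For $s<t$, the difference $\ol\Sigma_t-\ol\Sigma_s$ is the sum of the $\psi_p$ over $s\le p\le t$, the two end terms having weight $1/2$.

Evaluate this sum on $(\al_{i_s},\al_{i_t})$. The position $p=t-kn$ contributes $(\sigma^{-k}\al_{i_t},\al_{i_s})$. The position $p=s+kn$ contributes $-(\sigma^k\al_{i_s},\al_{i_t})$, with the same weight. There are no other contributions, so the sum vanishes.

Hence $\Sigma(\al_{i_s},\al_{i_t})=\ol\Sigma_s(\al_{i_s},\al_{i_t})=\ol\Sigma_t(\al_{i_s},\al_{i_t})$ is a well defined alternating form, and $\Omega_p=\Sigma_p-\Sigma$ solves both equations. Two solutions differ by a constant form that kills every $\al_i$. This gives uniqueness, and periodicity follows.
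\end{proof}

\subsection{Weyl group symmetry}

Fix an orbit $a$, and write $v_a=v_i$ for $i\in a$. Fix $x\in\mathbb T$ with $e^{\zeta_a}(x)=1$. Let $x_t$ be the point obtained from $x$ by multiplying the coordinate $e^{\varpi_a}$ by $v_a^t$. Then $r_ax_t=x_{-t}$. Put $e_{j,p}=v^{\Omega_p(\al_j,\cdot)}E_j$.

\begin{proposition}\label{pr:A}
For every $s\ge0$ there are operators $A_p$ of period $n^*$ such that
\[
A_pL_p(x_s)=L_p(x_{-s})A_{p-1}.
\]
Each $A_p$ is a noncommutative polynomial in the $e_{j,p}$ $(j\in a)$, with constant term $1$ and with coefficients independent of $\V$.
\end{proposition}

The proof rests on two lemmas. Let $U_a^+$ be the algebra generated by the $E_j$ with $j\in a$. For $P\in U^+_a$ of weight $\beta$ put
\[
P^{[p]}=e^{\theta_p(\beta)}(x)\,v^{\Omega_p(\beta,\cdot)}P,
\]
and extend linearly. For a word $E_{\mathbf j}=E_{j_1}\cdots E_{j_s}$ we have
\begin{equation}\label{dress}
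E_{j_1}^{[p]}\cdots E_{j_s}^{[p]}=v^{\sum_{k<k'}\Omega_p(\al_{j_k},\al_{j_{k'}})}E_{\mathbf j}^{[p]} .
\end{equation}
Put
\[
\partial_i^\pm E_{\mathbf j}=\sum_{k':\,j_{k'}=i}v^{\pm\frac12\sum_k\sgn(k-k')(\al_i,\al_{j_k})}E_{\mathbf j\setminus k'} .
\]
Up to powers of $v$ depending on the weight, these are the twisted derivations of \cite[1.2.13]{Lu}. In particular they are well defined. The formula shows that $\partial_i^+$ commutes with $\partial_j^-$. Let
\[
\kappa=v_a^{1/2}(v_a-v_a^{-1}),\qquad \mathcal E_i^\pm=\sum_{k\ge0}(-\kappa)^{-k}(\partial_i^\pm)^k/[k]! .
\]

\begin{lemma}\label{le:pass}
Let $i=i_p$ and $P\in U_a^+$.
\begin{enumerate}
\item If $i\notin a$, then $P^{[p]}L_p(x_s)=L_p(x_{-s})P^{[p-1]}$.
\item If $i\in a$ and $P$ is homogeneous of degree $s$, then
\[
(\mathcal E_i^+P)^{[p]}L_p(x_s)=L_p(x_{-s})(\mathcal E_i^-P)^{[p-1]}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
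Let $j\in a$ and $c=h_i(\al_j)$. We compare the components that map weight $\nu$ to weight $\nu'$. Put $\nu''=(\nu+\nu')/2$, $u=h_i(\nu'')$ and $\eta=\eta_i(\nu'')$. Write $L_p[Z]$ for $L_p$ at $X_i=Z$.

Suppose $j\ne i$, so that $E_j$ commutes with $F_i$. Put $\epsilon=\eta_i(\al_j)$. The scalar factors in $E_jL_p[Zv^\epsilon]$ and in $L_p[Zv^{-\epsilon}]E_j$ are
\[
(Zv^{\eta+\epsilon/2})^{u-c/2}\qquad\text{and}\qquad(Zv^{\eta-\epsilon/2})^{u+c/2}.
\]
The second divided by the first is $Z^cv^{\psi_p(\al_j,\nu'')}$. By Lemma \ref{le:Omega} and \eqref{theta},
\[
\psi_p(\al_j,\nu'')=\Omega_p(\al_j,\nu')-\Omega_{p-1}(\al_j,\nu),\qquad X_i(x)^c=e^{\theta_p(\al_j)-\theta_{p-1}(\al_j)}(x).
\]
If $i\notin a$, this proves part 1 for $P=E_j$. In that case $\Omega_p=\Omega_{p-1}$ on the span of the $\al_j$ $(j\in a)$, so \eqref{dress} gives part 1 for all $P$.

Now let $i\in a$. We claim that for all $j\in a$ and all $t$,
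\begin{equation}\label{first}
\big(v_a^{tc/2}E_j^{[p]}-\delta_{ij}\kappa^{-1}\big)L_p(x_{t+1})=L_p(x_{t-1})\big(v_a^{-tc/2}E_j^{[p-1]}-\delta_{ij}\kappa^{-1}\big).
\end{equation}
For $j\neq i$ this is the computation above with $Z=X_i(x)v_a^t$. For $j=i$ we have
\[
\Omega_p(\al_i,\cdot)=-\Omega_{p-1}(\al_i,\cdot)=\eta_i-d_ih_i/2,\qquad e^{\theta_p(\al_i)}(x)=e^{-\theta_{p-1}(\al_i)}(x)=X_i(x).
\]
Put $y=X_i(x)v_a^tv^\eta$ and $\nu'=\nu-k\al_i$. The terms of \eqref{first} that contain $E_i$ are $v_a^{-1/2}y^uE_iF_i^{(k+1)}$ on the left and $v_a^{-1/2}y^uF_i^{(k+1)}E_i$ on the right. Their difference is $v_a^{-1/2}y^u[u]F_i^{(k)}$. This is the component of $\kappa^{-1}(L_p(x_{t+1})-L_p(x_{t-1}))$, which proves \eqref{first}.

For a word $\mathbf j$ of length $s$, compose the identities \eqref{first} with $j=j_k$ and $t=2k-1-s=\sum_{k'}\sgn(k-k')$, for $k=1,\dots,s$. On each side, expand the product according to the set $S$ of positions at which the constant is chosen, and apply \eqref{dress}.

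A pair $k<k'$ outside $S$ contributes $\frac12(\Omega_p+\Omega_{p-1})(\al_{j_k},\al_{j_{k'}})$ to the exponent of $v$, on both sides. This quantity vanishes if one of the two letters is $i$. So the total does not depend on $S$, and it cancels. What remains is
\[
(-\kappa)^{-\sharp S}\,v^{\pm\frac12\sum_{k'\in S,\,k\notin S}\sgn(k-k')(\al_i,\al_{j_k})}E_{\mathbf j\setminus S},
\]
with $+$ on the left and $-$ on the right. In $(\partial_i^\pm)^{\sharp S}E_{\mathbf j}$, the orders of deleting the elements of $S$ contribute the factor $[\sharp S]!$. Hence the sum over $S$ is $\mathcal E_i^\pm E_{\mathbf j}$.
\end{proof}

\begin{lemma}\label{le:trace}
For each $s$ there is $P\in U_a^+$ of degree $s$ such that, for all $i\in a$, we have $\partial_i^+P=\partial_{\sigma i}^-P$ and the coefficient of $E_i^s$ in $P$ is nonzero.
\end{lemma}

\begin{proof}
If the nodes of $a$ are pairwise nonadjacent, let $P_s$ be the sum of all products $\prod_{i\in a}E_i^{(k_i)}$ of degree $s$. Then $\partial_i^\pm P_s=P_{s-1}$, and we take $P=P_s$.

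Otherwise $a$ is of type $A_2$, and we call its nodes $1,2$. The pairing of $U_a^+$ with the corresponding $U_a^-$ is nondegenerate \cite[Ch.~1, 33]{Lu}. So any linear form $\tr$ on the degree $s$ part of $U_a^-$ determines $P$ by
\[
\partial_{j_s}^+\cdots\partial_{j_1}^+P=\tr(F_{j_1}\cdots F_{j_s}).
\]
Since $\partial^-$ commutes with $\partial^+$, our conditions read $\tr(F_iz)=\tr(zF_{\sigma i})$ and $\tr(F_i^s)\ne0$.

Put $G_i=(v^{1/2}F_iF_{\sigma i}-v^{-1/2}F_{\sigma i}F_i)/(v-v^{-1})$. Then
\[
F_1F_2=v^{1/2}G_1+v^{-1/2}G_2,\quad F_iG_i=vG_iF_i,\quad G_iF_{\sigma i}=vF_{\sigma i}G_i,\quad G_1G_2=G_2G_1 .
\]
The elements $F_i^kG_1^bG_2^c$ span $U_a^-$, and they form a basis by a dimension count. For $k+2b+2c=s$ define
\[
\tr(F_1^kG_1^bG_2^c)=v^{k(b-c)/2}\pi_k,\qquad\tr(F_2^kG_1^bG_2^c)=v^{-k(b-c)/2}\pi_k,
\]
where $\pi_0=\pi_1=1$ and $\pi_{k+1}=(v^{k/2}+v^{-k/2})\pi_{k-1}$.

For $z=F_1^kG_1^bG_2^c$, the relations show that $\tr(F_1z)$ and $\tr(zF_2)$ both equal $v^{(k+1)(b-c)/2}\pi_{k+1}$. For $z=F_2^kG_1^bG_2^c$ they both equal $v^{(1-k)(b-c)/2}\pi_{k+1}$. The other condition follows by the symmetry $1\leftrightarrow2$.
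\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:A}]
Take $P$ from Lemma \ref{le:trace}. As $\partial^+$ and $\partial^-$ commute, $\mathcal E_i^+P=\mathcal E_{\sigma i}^-P$. Put $A_p=(\mathcal E_i^+P)^{[p]}$, where $i$ is the last letter of $a$ at a position $\le p$. The next letter of $a$ is $\sigma i$, so Lemma \ref{le:pass} gives the required identity. The constant term of $\mathcal E_i^\pm P$ is $(-\kappa)^{-s}$ times the coefficient of $E_i^s$. It is therefore nonzero and independent of $p$, and we divide by it.
\end{proof}

The $A_p$ are unipotent, and $A_0L(x_s)=L(r_ax_s)A_0$. As $x$ and $s$ vary, the points $x_s$ fill infinitely many level sets of $e^{\zeta_a}$, so they are Zariski dense in $\mathbb T$. This remains true if we discard the points where two of the finitely many relevant $\Theta_\mu$ coincide. Since $r_a\Theta_\mu=\Theta_{r_a\mu}$, at the remaining points we have
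\begin{equation}\label{equiv}
A_0\Pi_\mu(x_s)=\Pi_{r_a\mu}(r_ax_s)A_0 .
\end{equation}

\subsection{Tensor products}

Let $B_p=\Omega_p+\frac12(\,,\,)$. It defines a diagonal operator $v^{B_p}$ on $\V\ot\V'$. Let $i=i_p$, and take the $p$-th steps of two paths, with data $m,u$ and $m',u'$. The corresponding term of $\Delta(F_i^{(m+m')})$ is
\begin{equation}\label{copr}
v_i^{(mu'-m'u)/2}\,F_i^{(m)}\ot F_i^{(m')} .
\end{equation}
Let $\widetilde L_p$ be the operator $L_p\ot L_p$ with its $(m,m')$ term multiplied by $q^{\eta_i(\nu_{p-1})u'}$.

\begin{lemma}\label{le:tensor}
On $\V\ot\V'$ we have $v^{-B_p}L_pv^{B_{p-1}}=\widetilde L_p$, term by term. Moreover $v^{-B_p}e_{j,p}v^{B_p}$ is $e_{j,p}\ot1$ plus a diagonal operator times $1\ot E_j$.
\end{lemma}

\begin{proof}
Put $\eta=\eta_i(\nu_{p-1/2})$ and $\eta'=\eta_i(\nu'_{p-1/2})$. Then $\eta_i(\nu_{p-1})=\eta+d_im/2$, and
\begin{align*}
u\eta'-u'\eta&=\Omega_p(\nu_p,\nu_p')-\Omega_{p-1}(\nu_{p-1},\nu'_{p-1}),\\
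d_i(mu'+m'u)&=(\nu_{p-1},\nu'_{p-1})-(\nu_p,\nu'_p),
\end{align*}
the first by Lemma \ref{le:Omega}. Hence
\[
u'\eta+u\eta'+\tfrac{d_i}2(mu'-m'u)=2\eta_i(\nu_{p-1})u'+B_p(\nu_p,\nu_p')-B_{p-1}(\nu_{p-1},\nu'_{p-1}).
\]
This is the first claim. For the second, the term $E_j\ot v_j^{h_j/2}$ acquires on the weight $\nu'$ of $\V'$ the exponent $\Omega_p(\al_j,\nu')+\frac12(\al_j,\nu')-B_p(\al_j,\nu')$, which is zero.
\end{proof}

\begin{proposition}\label{pr:insert}
Let $\Phi=\Phi(\la_1,k_1;\dots;\la_K,k_K)$.
\begin{enumerate}
\item $\Phi$ is $\ol W$-invariant.
\item On every $\V$, the matrix $\widehat\Phi$ has entries in $R$.
\item If $|\sigma|l\ge k_1$, then
\begin{equation}\label{rec}
\Phi(\la,|\sigma|l;\la_1,k_1;\dots;\la_K,k_K)=\sum_\mu c_\mu\Theta_\mu^l\,t_\mu\Phi .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell\ge N+nk_1$. We define an operator $\mathcal F$ on $\V$. First send $\xi$ to $\xi\ot\xi_{\la_1}\ot\dots\ot\xi_{\la_K}$. Then apply $\widetilde L_1,\dots,\widetilde L_\ell$, formed with the factor $q^{\eta_i(\nu_{p-1})u'}$ for every pair of tensor factors present. After step $N+nk_c$, remove the factor $\V(\la_c)$ by taking the coefficient of $\xi^-_{\la_c}$. When several factors are removed at once, remove the last one first.

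By Lemma \ref{le:tensor} and induction on the number of factors, $\widetilde L_p=v^{-B_p}L_pv^{B_{p-1}}$, where now $B_p$ is summed over all pairs of factors. So the operators $v^{-B_p}A_pv^{B_p}$ intertwine $\widetilde L_p(x_s)$ with $\widetilde L_p(x_{-s})$.

The second claim of Lemma \ref{le:tensor} shows that two further maps commute with the conjugated $e_{j,p}$: inserting a highest weight vector as the last factor, and taking the lowest weight coefficient of the last factor. Hence they commute with the conjugated $A_p$, and
\[
A_\ell\,\mathcal F(x_s)=\mathcal F(r_ax_s)A_0 .
\]
For the trivial module $\V$ we have $\mathcal F=\Phi$. Part 1 follows by density.

In general, put $\mathcal M=T(\ell,0)^{-1}\mathcal F$. It has entries in $R$, and $A_0\mathcal M(x_s)=\mathcal M(r_ax_s)A_0$. A path resting at the weight $\nu$ of $\V$ has the effect of replacing $X_i$ by $X_iq^{\eta_i(\nu)}$ in the other factors. So $\mathcal M$ acts on weight $\nu$ as $t_{\ol\nu}\Phi$ plus terms that strictly decrease $\ol\nu$.

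The sum of the weight spaces with $\ol\nu\le\mu$ is the sum of the images of the $\Pi_{\mu'}$ with $\mu'\le\mu$. Therefore $\Pi_{\mu'}\mathcal M\Pi_\mu=0$ unless $\mu'\le\mu$, and $\Pi_\mu\mathcal M\Pi_\mu=(t_\mu\Phi)\Pi_\mu$. By \eqref{equiv} and density, the set of pairs $(\mu',\mu)$ with $\Pi_{\mu'}\mathcal M\Pi_\mu=0$ is stable under $\ol W$. Since $w_0$ reverses the order, it contains all pairs with $\mu'\ne\mu$. Thus $\mathcal M=\widehat\Phi$, which proves part 2.

Finally take $\V=\V(\la)$ and $\ell=N+ln^*$. The left side of \eqref{rec} is $\langle\mathcal F\rangle=\langle T(N,0)L^l\widehat\Phi\rangle$, and this is the right side.
\end{proof}

\subsection{Properties of the coefficients}

Let $\hgt$ be the linear form with $\hgt\beta_a=1$ for $1\le a\le n$. For a Laurent polynomial $f$, let $\deg_\pm f$ be the maximum of $\pm\hgt\phi$ over the exponents $\phi$ of $f$, with $\deg_\pm0=-\infty$. Extend this to quotients. Note that $\deg_-(w_0f)=\deg_+f$.

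\begin{proposition}\label{pr:abcd}
The finitely supported family $(c_\mu)_{\mu\in\ol\la+M}$ has the following properties.
\begin{description}
\item[(a)] $c_{w\mu}=w\,c_\mu$ for $w\in\ol W$.
\item[(b)] $\sum_\mu c_\mu\Theta_\mu^l\,t_\mu f\in R$ for all $l\ge0$ and $f\in R^{\ol W}$.
\item[(c)] $\deg_+(c_\mu-\delta_{\mu,\ol\la})<0$.
\item[(d)] $\deg_-(e^{-h^\vee\mu}c_\mu)\le0$.
\end{description}
\end{proposition}

\begin{proof}
(a) The $A_p$ fix $\xi_\la$ and do not change the coefficient of $\xi_\la^-$. So (a) follows from \eqref{equiv} by density.

For the rest we need a bound on paths. Suppose that $\xi\in\V(\la)$ has weight $\nu$ and that $F_{i_N}^{(m_N)}\cdots F_{i_{p+1}}^{(m_{p+1})}\xi$ is a nonzero multiple of $\xi^-_\la$. Then $\nu$ is the weight of the nonzero vector $E_{i_{p+1}}^{(m_{p+1})}\cdots E_{i_N}^{(m_N)}\xi_\la^-$, by the contravariant form. That vector lies in the opposite Demazure module generated under the $F_j$ by the weight $\nu^{ex}_p$ \cite[\S3.2]{Ka}. Hence
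\begin{equation}\label{bound}
y_j(\nu)\le y_j(\nu^{ex}_p)\quad\text{for all }j .
\end{equation}
The same holds for any reduced word of $w_*$. Note also that $u_p=0$ along an extremal path, and that a path with given end points is determined by the numbers $y_{i_p}(\nu_{p-1})$.

(b) Let $1\le t\le n$, and consider $\Phi(\omega_{i_t},1)$. One of its paths rests for $n$ steps and is then extremal. It contributes a nonzero multiple of $X_{i_t}$. By \eqref{tele} and \eqref{bound}, all other terms have smaller height. By induction on the height of dominant weights, these $n$ invariants generate $R^{\ol W}$.

The map $f\mapsto\widehat f$ is an algebra homomorphism. So by Proposition \ref{pr:insert}, $\widehat f$ has entries in $R$ for every $f\in R^{\ol W}$. The sum in (b) is $\langle T(N,0)L^l\widehat f\,\rangle$.

(c) Let $e^{\theta_p}$ be the diagonal operator acting by $e^{\theta_p(\nu)}$ on weight $\nu$. By \eqref{tele}, the entries of $e^{-\theta_p}L_pe^{\theta_{p-1}}$ starting from weight $\nu$ are constants times $e^{y_{i_p}(\nu)\zeta_{[i_p]}}$. The $y_j$ decrease along paths. So the entries of $L'=e^{-\theta_0}Le^{\theta_0}$ starting from weight $\nu$ have $\deg_+\le\hgt\ol\nu$.

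The idempotent $\Pi'_\mu=e^{-\theta_0}\Pi_\mu e^{\theta_0}$ is the residue of $(z-L')^{-1}$ at $z=\Theta_\mu$. Expand it in the off-diagonal part of $L'$. We get a sum over chains of weights $\nu^0,\dots,\nu^k$ with $\ol\nu^0>\dots>\ol\nu^k$ and $\ol\nu^e=\mu$ for some $e$. The term of a chain is a product of $k$ blocks of $L'$ divided by $\prod_{j\ne e}(\Theta_\mu-\Theta_{\ol\nu^j})$. Its $\deg_+$ is at most
\[
\sum_{j<k}\hgt\ol\nu^j-\sum_{j<e}\hgt\ol\nu^j-(k-e)\hgt\mu\le0 .
\]
Thus all components of $\Pi'_\mu\xi_\la$ have $\deg_+\le0$. The component along $\xi_\la$ is $\delta_{\mu,\ol\la}$.

By \eqref{tele}, $c_\mu$ is obtained from $\Pi'_\mu\xi_\la$ by summing over paths $\nu_0,\dots,\nu_N=w_*\la$. Each path contributes a constant times
\[
\exp\Big(-\sum_{p=1}^Ny_{i_p}(\nu^{ex}_{p-1}-\nu_{p-1})\,\zeta_{[i_p]}\Big).
\]
Every letter occurs in the reduced word. So by \eqref{bound} this factor has negative $\deg_+$, except for the extremal path, which starts at $\la$ and contributes 1. This proves (c).

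(d) By (III) and periodicity, $T(N,0)=T(0,-N)^{-1}L^{h^\vee}$. Hence
\[
\Theta_\mu^{-h^\vee}c_\mu=\big\langle L_{1-N}^{-1}\cdots L_0^{-1}\,\Pi_\mu\big\rangle .
\]
Here $\Pi_\mu$ is also the idempotent of $L^{-1}=L_{1-n^*}^{-1}\cdots L_0^{-1}$ for the eigenvalue $\Theta_\mu^{-1}$. The operator $L_p^{-1}$ acts on weight $\nu$ by a sum of constants times $X_{i_p}^{m-h_{i_p}(\nu)}F_{i_p}^{(m)}$. The degree bounds in (c) did not use the values of the constants. So they apply to the reversed word $i_0,i_{-1},\dots$, which begins with a reduced word by (IV), with all $X_i$ inverted. This gives (d).
\end{proof}

\subsection{Comparison with Demazure operators}

Write a real root of $\g$ as $\gamma=\gamma^\circ+c\delta$ with $\gamma^\circ\in\ol P$. For an antidominant translation $t_\mu$, let $I(\mu)$ be the set of positive roots $\gamma$ such that $t_\mu^{-1}\gamma=\gamma+(\gamma|\mu)\delta$ is negative. The sum of these roots is $\rho-t_\mu\rho$ modulo $\delta$. Hence
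\begin{equation}\label{inv}
\hgt\gamma^\circ>0\quad(\gamma\in I(\mu)),\qquad\sum_{\gamma\in I(\mu)}\gamma^\circ=-h^\vee\mu .
\end{equation}
In the presence of (a), conditions (c) and (d) are equivalent to
\begin{description}
\item[(c$'$)] $\deg_-(c_\mu-\delta_{\mu,w_0\ol\la})<0$,
\item[(d$'$)] $\deg_+(e^{-h^\vee\mu}c_\mu)\le0$.
\end{description}

\begin{proposition}\label{pr:unique}
At most one finitely supported family of rational functions indexed by $\ol\la+M$ satisfies {\rm(a)--(d)}.
\end{proposition}

\begin{proof}
Suppose that the difference $(z_\mu)$ of two such families is nonzero. By (a) we may choose an antidominant $\mu$ of maximal norm in its support. We first show that
\begin{equation}\label{poles}
P:=z_\mu\prod_{\gamma\in I(\mu)}(1-e^\gamma)\in R .
\end{equation}

On the algebra $\mathcal A=\bigoplus_{l\ge0}e^{l\La_0}R^{\ol W}$ consider the homomorphisms $\chi_\nu(e^{l\La_0}f)=\Theta_\nu^l\,t_\nu f$. Fix a prime divisor $Z\subset\mathbb T$. For each $\nu\ne\mu$ in the support, choose $g_\nu\in\mathcal A$ with $\chi_\mu(g_\nu)\not\equiv\chi_\nu(g_\nu)$ on $Z$ if possible. Otherwise take $g_\nu=e^{\La_0}$. Then the difference is the binomial $\Theta_\mu-\Theta_\nu$, which vanishes simply on $Z$.

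Apply (b) to the product $\prod_\nu(g_\nu-\chi_\nu(g_\nu))\in R\ot\mathcal A$. This gives
\[
z_\mu\prod_{\nu\neq\mu}\big(\chi_\mu(g_\nu)-\chi_\nu(g_\nu)\big)\in R .
\]
So the order of the pole of $z_\mu$ along $Z$ is at most the number of $\nu\ne\mu$ in the support with $\chi_\nu=\chi_\mu$ on $Z$.

Take such a $\nu$. Invariants separate orbits and $Z$ is irreducible. So there is $w\in\ol W$ with $t_\mu f=t_\nu wf$ on $Z$ for all $f\in R$. The element $r=t_\nu wt_\mu^{-1}=t_{\nu-w\mu}w$ lies in $W$ by (II). It satisfies
\begin{equation}\label{fix}
e^{r\phi-\phi}=1\ \text{ on }Z\qquad\text{for all }\phi\in\ol P+\Z\,t_\mu\La_0 .
\end{equation}
As $Z$ has codimension one, $w-1$ has rank at most one. If $w$ fixes $\phi\in\ol P$, then \eqref{fix} gives $(\nu-w\mu|\phi)=0$. Since $\nu\ne\mu$, it follows that $w$ is a reflection and that $\nu-w\mu$ is a multiple of its root. So $r$ is an affine reflection in $W$, that is, $r=r_\gamma$ for a real root $\gamma=\gamma^\circ+c\delta$. The lattice in \eqref{fix} is the whole weight lattice modulo $\delta$, on which $\gamma^\vee$ takes the value 1. Hence $e^\gamma=1$ on $Z$.

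We have $t_\nu\La_0=t_\mu\La_0-k\gamma$ with $k=\langle\gamma^\vee,t_\mu\La_0\rangle\ne0$, so $\gamma$ determines $\nu$. Choose the sign of $\gamma$ so that $k<0$. This means that $c+(\gamma^\circ|\mu)<0$. Comparing the coefficients of $\delta$ and using $(\nu|\nu)\le(\mu|\mu)$, we get $c\ge0$. Since $\mu$ is antidominant, $\gamma^\circ$ is positive. Thus $\gamma\in I(\mu)$, and \eqref{poles} follows.

By \eqref{inv}, (c$'$) and (d$'$),
\[
\deg_-P=\deg_-z_\mu<0,\qquad\deg_+P=\deg_+(e^{-h^\vee\mu}z_\mu)\le0 .
\]
A nonzero Laurent polynomial has $\deg_+P+\deg_-P\ge0$. So $P=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $t=t(\la)$. Expand $D_t=\sum_ge_g\,g$ over the extended affine Weyl group, using a reduced expression and
\[
D_a=\frac1{1-e^{-\beta_a}}+\frac1{1-e^{\beta_a}}\,r_a .
\]
Put $c'_\mu=\sum_{w\in\ol W}e_{t_\mu w}$. This family is supported in $\ol\la+M$, and for $f\in R^{\ol W}$,
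\begin{equation}\label{dem}
D_t(e^{l\La_0}f)=e^{l\La_0}\sum_\mu c'_\mu\Theta_\mu^l\,t_\mu f .
\end{equation}
We check (a)--(d) for $(c'_\mu)$. Property (b) is clear from \eqref{dem}. The character $\ch V_t(l\La_0)$ is $\ol W$-invariant, because its extremal weight is antidominant. So $\sum_\mu c'_\mu\Theta_\mu^l$ is invariant for all $l\ge0$, and the Vandermonde determinant gives (a).

Each subword contributes a product of factors $(1-e^\gamma)^{-1}$, all with $\deg_\pm\le0$. For the full word, $\gamma$ runs over $I(w_0\ol\la)$. By \eqref{inv} this product is 1 up to terms of negative $\deg_-$. Any other subword has, at its first omitted letter, a factor $(1-e^{-\gamma})^{-1}$ with $\gamma\in I(w_0\ol\la)$, and this factor has negative $\deg_-$. This proves (c$'$).

Next, $e^\rho D_ae^{-\rho}=(1-e^{-\beta_a})^{-1}(1-r_a)$, so $\deg_+(e^{\rho-g\rho}e_g)\le0$. For $g=t_\mu w$ we have $g\rho-\rho\equiv h^\vee\mu+(w\rho-\rho)$ modulo $\delta$, and $\hgt(w\rho-\rho)\le0$. This proves (d$'$).

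By Propositions \ref{pr:abcd} and \ref{pr:unique}, $c_\mu=c'_\mu$. Comparing \eqref{rec} with \eqref{dem}, we obtain \eqref{inhom} by induction on $K$, starting from $\Phi=1$ for $K=0$. The case $K=1$ is \eqref{hom}.
\end{proof}

\section{$q$-multinomial formulae}

We use the notation
\[
(q)_m=\prod_{k=1}^m(1-q^k),\qquad (q^2)_m=\prod_{k=1}^m(1-q^{2k}),\qquad \mn{j}{\gamma}_q=\frac{(q)_j}{\prod_b(q)_{\gamma_b}} .
\]
Let $\omega$ be a fundamental weight of $\s$. Assume that $\s$ is simply laced and $\omega$ is minuscule, or that $\V(\omega)$ is the vector representation of $C_n$ or $B_n$. Let $\B=\B(\omega,l)$ be the finite set of paths $b$ of length $N+ln^*$ with $\mn\omega b\ne0$. The subsections below give a total order on $\B$ and a positive coefficient $\mathcal C(\gamma)$. In the simply laced case the order is lexicographic and $\mathcal C(\gamma)=\mn j\gamma_q$.

\begin{theorem}\label{th:multi}
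For all $l,j\ge0$,
\[
\ch V_{t(j\omega)}(l\La_0)=e^{l\La_0}\sum_\gamma q^{\sum_{b<b'}Q(b,b')\gamma_b\gamma_{b'}+\sum_bQ(b,b)\binom{\gamma_b}2}\;\mathcal C(\gamma)\prod_{b\in\B}Y(b)^{\gamma_b},
\]
where $\gamma\in\Z_{\ge0}^\B$ runs over the vectors with $\sum_b\gamma_b=j$.

The same formula computes \eqref{inhom} when $\la_c=j_c\omega^c$ with each $\omega^c$ as above. In that case $\B$ is the ordered union of the sets $\B(\omega^c,l_c)$, the entries of $\gamma$ on the $c$-th set have sum $j_c$, the coefficient $\mathcal C$ is the product of the coefficients of these sets, and $l=l_1$.
\end{theorem}

By Table 1, taking $\omega=\omega_1$ covers the one-row perfect crystals of every level in all seven nonexceptional families. For $A_n^{(1)}$, $B_n^{(1)}$ and $A_{2n}^{(2)}$ all fundamental weights of $\s$ are minuscule, so every instance of \eqref{hom} and \eqref{inhom} is covered. The theorem also covers the spin nodes of $D_n^{(1)}$, the node $n$ of $C_n^{(1)}$, the minuscule nodes of $E_6^{(1)}$ and $E_7^{(1)}$, and the adjoint nodes of $F_4^{(1)}$ and $G_2^{(1)}$.

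We begin the proof with what is common to all cases. Consider the algebra with basis $Z^\m$, indexed by paths of the given length with arbitrary starting weight, and with product
\[
Z^\m Z^{\m'}=q^{Q(\m,\m')}Z^{\m+\m'}.
\]
For $C\subset\B$ put $S_C=\sum_{b\in C}\mn\omega bY(b)Z^b$. Apply \eqref{inhom} to $j$ copies of $(\omega,l)$. It shows that the character is $e^{l\La_0}$ times the sum of the coefficients of $S_\B^j$. So it suffices to prove
\begin{equation}\label{power}
S_\B^{\,j}=\sum_\gamma\mathcal C(\gamma)\prod_{b\in\B}\big(Y(b)Z^b\big)^{\gamma_b},
\end{equation}
with the factors in increasing order. The second assertion of the theorem also follows from \eqref{power}, because $Q$ is bilinear.

Write $\V(\omega)\ot\V(\omega)=\V(2\omega)\oplus\mathcal N$ as modules.

\begin{lemma}\label{le:cartan}
Let $\xi_0\in\V(\omega)$ be extremal of weight $\mu$ with $h=h_i(\mu)>0$, and put $\xi_m=F_i^{(m)}\xi_0$. Exclude the case $\s=C_n$, $i=n$. Then the weight $2\mu-\al_i$ of $\V(2\omega)$ is spanned by $F_i(\xi_0\ot\xi_0)$, and
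\[
\xi_1\ot\xi_0-v_i^h\,\xi_0\ot\xi_1\in\mathcal N .
\]
\end{lemma}

\begin{proof}
Conjugate $\mu$ to $\omega=\omega_k$. In our cases $\al_i$ then becomes a root $\beta$ with $y_k(\beta)=1$. Every weight $\nu\ne\omega$ of $\V(\omega)$ has $y_k(\omega-\nu)\ge1$. So $2\omega-\beta$ has multiplicity one in the classical symmetric square, and hence in $\V(2\omega)$. The displayed vector is killed by $E_i$, while $F_i(\xi_0\ot\xi_0)$ is not. So its projection to $\V(2\omega)$ is zero.
\end{proof}

Lemma \ref{le:tensor} computes the coefficient of $Z^\m$ in $S_CS_{C'}$ as follows. Apply the operators $\Delta(F_{i_p}^{(m_p)})$ to $\xi_\omega\ot\xi_\omega$, keeping only the products of terms \eqref{copr} that come from $C\times C'$. Take the coefficient of $\xi^-_\omega\ot\xi^-_\omega$, and multiply by a scalar that depends only on $\m$.

Let $\pi$ be an initial segment of a path. It leads to a vector $\xi$; let $i$ be the next letter. Write $S_\pi$ for the sum over the paths that begin with $\pi$, and write $\pi m$ for $\pi$ followed by $m$. Then the coefficient of $Z^\m$ in $S_{\pi m}S_{\pi m'}$ is the value of a linear form on
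\[
[m,m']=v_i^{(mu'-m'u)/2}\,F_i^{(m)}\xi\ot F_i^{(m')}\xi .
\]
This form depends only on $\pi$ and $\m$. It vanishes on the submodule $\mathcal N$, which does not have the weight $2w_*\omega$. So a linear relation modulo $\mathcal N$ among the $[m,m']$ with fixed $m+m'$ also holds among the $S_{\pi m}S_{\pi m'}$.

In the situation of Lemma \ref{le:cartan} with $h=1$, we have $[1,0]\equiv q_i[0,1]$. Hence
\begin{equation}\label{binom}
S_{\pi1}S_{\pi0}=q_iS_{\pi0}S_{\pi1},\qquad S_\pi^{\,g}=\sum_{g_0+g_1=g}\mn{g}{g_0,g_1}_{q_i}S_{\pi0}^{g_0}S_{\pi1}^{g_1}.
\end{equation}

\subsection{Simply laced case}

Here $\B\subset\{0,1\}^{N+ln^*}$ is ordered lexicographically and $\mn\omega b=1$. Every branching of paths is of the form \eqref{binom} with $q_i=q$. Apply \eqref{binom} repeatedly, starting from the empty segment. The binomial coefficients telescope, and we get \eqref{power} with
\[
\mathcal C(\gamma)=\mn j\gamma_q .
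\]

As an example take $\g=A_2^{(1)}$, $\omega=\omega_1$ and $l=2$. The word is $1212121$. Label a path by the positions of its two steps. In increasing order the paths are
\[
(5,6),\ (3,6),\ (3,4),\ (1,6),\ (1,4),\ (1,2),
\]
and $q^{-2/3}Y(b)$ is $z_1^2,\ z_1z_2,\ z_1z_3,\ z_2^2,\ z_2z_3,\ z_3^2$, where $z_1z_2z_3=1$. One finds $Q((5,6),(1,4))=-2/3$ and $Q((3,6),(3,4))=1/3$. So for $j=2$ the coefficient of $z_1^2z_2z_3$ is $q^{2/3}(1+q)^2$. This agrees with the Schur expansion $q^{2/3}(s_{22}+qs_{31}+q^2s_4)$ of the character.

\subsection{$A^{(2)}_{2n-1}$ case}

Here $\s=C_n$. A path runs through the weights $\epsilon_1,\dots,\epsilon_n,-\epsilon_n,\dots,-\epsilon_1$. It is determined by the positions $p_1<\dots<p_{2n-1}$ of its steps. Order $\B$ by decreasing lexicographic order of
\[
(p_1,\dots,p_{n-1},\ p_{2n-1},\dots,p_{n+1},\ p_n).
\]
Call two paths equivalent if they differ only in $p_n$. For an equivalence class $C$ put $\gamma_C=\sum_{b\in C}\gamma_b$. Then
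\[
\mathcal C(\gamma)=\frac{(q)_j}{\prod_C(q)_{\gamma_C}}\prod_C\frac{(q^2)_{\gamma_C}}{\prod_{b\in C}(q^2)_{\gamma_b}} .
\]

To prove \eqref{power}, first use \eqref{binom} until $p_1,\dots,p_{n-1}$ are fixed. Then split from the end of the path. Suppose that all steps after position $p$ are fixed, that the weight after step $p$ is $-\epsilon_k$ with $k<n$, and that $i_p=k$. Split this set of paths into $C_0$ and $C_1$ according to the value of $m_p$.

Let $\xi_0$ be the extremal vector of weight $-\epsilon_{k+1}$. In the computation of $S_{C_0}S_{C_1}$ and $S_{C_1}S_{C_0}$, the vector reached after $p-1$ steps lies in $\V(2\omega)$. By Lemma \ref{le:cartan} it is a multiple of
\[
v^{1/2}\xi_1\ot\xi_0+v^{-1/2}\xi_0\ot\xi_1 .
\]
Step $p$ maps the two terms to $v\,\xi_1\ot\xi_1$ and $v^{-1}\xi_1\ot\xi_1$. Hence $S_{C_0}S_{C_1}=qS_{C_1}S_{C_0}$, and the $q$-binomial theorem applies again. This continues until only $p_n$ is free, and it produces the first factor of $\mathcal C(\gamma)$.

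Inside one class, only $F_n$ acts between $\epsilon_n$ and $-\epsilon_n$. With $\xi_0$ now of weight $\epsilon_n$, it kills $\xi_1\ot\xi_0-v_n\xi_0\ot\xi_1$. So \eqref{binom} holds inside the class, with $q_n=q^2$. This produces the second factor.

\subsection{$D^{(2)}_{n+1}$ case}

Here $\s=B_n$, with $q_n=q$ and $q_i=q^2$ for $i<n$. Order $\B$ lexicographically. For an initial segment $\pi$, let $\gamma_\pi$ be the sum of the $\gamma_b$ over the paths $b$ that begin with $\pi$. Then
\[
\mathcal C(\gamma)=\mn j\gamma_{q^2}\prod_\pi\Big(v^{-\gamma_\pi}\prod_{k=1}^{\gamma_\pi}(1+q^k)\Big),
\]
where $\pi$ runs over the segments whose last step leads from the weight $0$ to $-\epsilon_n$.

Let $\xi_0$ be the extremal vector of weight $\epsilon_n$. Apply $F_n$ twice to the relation of Lemma \ref{le:cartan}. Modulo $\mathcal N$ we obtain
\begin{gather*}
\xi_1\ot\xi_0\equiv q\,\xi_0\ot\xi_1,\qquad \xi_2\ot\xi_1\equiv q\,\xi_1\ot\xi_2,\\
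\xi_2\ot\xi_0-\xi_0\ot\xi_2\equiv\frac{q-1}{q+1}\,\xi_1\ot\xi_1 .
\end{gather*}
The second relation gives \eqref{binom} for a branching at the weight $0$.

For a branching at $\epsilon_n$ we have $[m,m']=v^{m-m'}\xi_m\ot\xi_{m'}$. Put $S_0=S_{\pi0}$, $S_1=S_{\pi1}/(1+q)$ and $S_2=S_{\pi2}$. Then
\[
S_1S_0=q^2S_0S_1,\qquad S_2S_1=q^2S_1S_2,\qquad S_2S_0=q^2S_0S_2+q(q^2-1)S_1^2 .
\]
It follows that $S_2S_0^a=q^{2a}S_0^aS_2+q^{2a-1}(q^{2a}-1)S_0^{a-1}S_1^2$. We claim that
\[
S_\pi^{\,g}=\sum_{a+b+c=g}\frac{(q^2)_g}{(q^2)_a(q)_b(q^2)_c}\,S_0^aS_1^bS_2^c .
\]
Multiply on the left by $S_\pi=S_0+(1+q)S_1+S_2$. The induction step is then the identity
\begin{multline*}
1-q^{2a+2b+2c}=(1-q^{2a})+(1+q)q^{2a}(1-q^b)\\
+q^{2a+2b}(1-q^{2c})-q^{2a+1}(1-q^b)(1-q^{b-1}).
\end{multline*}

A path through the weight $0$ has $\mn\omega b=[2]=v^{-1}(1+q)$, and the other paths have $\mn\omega b=1$. Now multiply the coefficients over all branchings. They telescope to $\mn j\gamma_{q^2}$, except that each segment $\pi$ leaving the weight $0$ contributes $v^{-\gamma_\pi}(q^2)_{\gamma_\pi}/(q)_{\gamma_\pi}$. This proves \eqref{power} and completes the proof of Theorem \ref{th:multi}.

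\section{Discussion}

Theorem \ref{th:main} has no restriction on the type, the level or the antidominant translation. Two stronger statements remain unproved here.

The first is a positive formula for $g_j(b,\mu)$ with arbitrary boundary $b$, or for $V_w(\La)$ with arbitrary $w$ and $\La$. In two directions we do obtain formulae of bounded size, but they may contain signs.

For $\La=l\La_0$, a minimal representative of a coset $w\ol W$ has the form $w't_\mu$, with $w'\in\ol W$ and $\mu$ antidominant, and its length is $\ell(t_\mu)-\ell(w')$. Hence it is a length-additive product of an element of a fixed finite set and some $t(\la)$. So its character arises from \eqref{hom} by a number of Demazure operators that is bounded in terms of $\g$.

For a dominant weight $\La=l\La_0+\phi$ with $l\ge1$, the character of $V_{t(\la)w_0}(\La)$ is given by \eqref{dem}, with $f$ the irreducible character of highest weight $\phi$. The argument for Proposition \ref{pr:abcd}(b) shows that the sums $\Phi(\omega^1,1;\dots;\omega^K,1)$ with fundamental $\omega^c$ span $R^{\ol W}$. By \eqref{rec}, the character is therefore a linear combination of sums \eqref{Phi}, with coefficients that depend only on $\phi$.

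The second is the analogue of Theorem \ref{th:multi} at the remaining nodes, for instance in type $E_8^{(1)}$. The coefficients $\mn\la\m$ in \eqref{hom} are positive there too, and they can be evaluated explicitly. One raises $\xi^-_\la$ to $\xi_\la$ by $N$ divided powers of the $E_i$, and moves these to the right using
\[
E_i^{(a)}F_i^{(m)}=\sum_k\mn{h_i(\nu)+a-m}{k}F_i^{(m-k)}E_i^{(a-k)}\qquad\text{on weight }\nu,
\]
with symmetric binomial coefficients in the base $v_i$. The result is a sum of products of binomial coefficients over at most $N(N+ln^*)$ indices. Some upper entries may be negative, and we do not know a version without signs.

\begin{thebibliography}{HKKOTY}
\bibitem[BKK]{BKK} P.~Baumann, J.~Kamnitzer and A.~Knutson, The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures, arXiv:1905.08460.
\bibitem[Bi]{Bi} Y.~Bi, Generalized minors, $F$-polynomials and $q$-characters of Kirillov--Reshetikhin modules, arXiv:2612.26077.
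\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch.~IV--VI, Hermann, 1968.
\bibitem[DS]{DS} L.~Deka and A.~Schilling, New fermionic formula for unrestricted Kostka polynomials, J. Combin. Theory A 113 (2006).
\bibitem[DFMM]{DFMM} I.~Dumanski, E.~Feigin, I.~Makedonskyi and I.~Makhlin, On reduced arc spaces of toric varieties, arXiv:2208.10432.
\bibitem[FFJMM]{FFJMM} B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian, Lett. Math. Phys. 88 (2009).
\bibitem[FM]{FM} E.~Feigin and I.~Makedonskyi, Semi-infinite Pl\"ucker relations and Weyl modules, Int. Math. Res. Not. (2020).
\bibitem[FMO]{FMO} O.~Foda, K.~C.~Misra and M.~Okado, Demazure modules and vertex models: the $\widehat{sl}(2)$ case, arXiv:q-alg/9602018.
\bibitem[FO]{FO} R.~Fujita and S.-j.~Oh, Q-data and representation theory of untwisted quantum affine algebras, Comm. Math. Phys. 384 (2021).
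\bibitem[GKV]{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, Residue construction of Hecke algebras, Adv. Math. 128 (1997).
\bibitem[GH]{GH} I.~Grojnowski and M.~Haiman, Affine Hecke algebras and positivity of LLT and Macdonald polynomials, preprint, 2007.
\bibitem[Han]{Han} S.~Han, Closed formulas for energy functions on tensor squares of higher-level perfect crystals in classical affine types, arXiv:2607.20934.
\bibitem[HKKOTY]{HKKOTY} G.~Hatayama, A.~N.~Kirillov, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada, Character formulae of $\widehat{sl}_n$-modules and inhomogeneous paths, Nucl. Phys. B 536 (1999).
\bibitem[Ion]{Ion} B.~Ion, Nonsymmetric Macdonald polynomials and Demazure characters, Duke Math. J. 116 (2003).
\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras, Invent. Math. 190 (2012).
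\bibitem[Ka]{Ka} M.~Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993).
\bibitem[Ku]{Ku} S.~Kumar, Demazure character formula in arbitrary Kac--Moody setting, Invent. Math. 89 (1987).
\bibitem[KMOTU]{KMOTU} A.~Kuniba, K.~C.~Misra, M.~Okado, T.~Takagi and J.~Uchiyama, Characters of Demazure modules and solvable lattice models, Nucl. Phys. B 510 (1998).
\bibitem[LNSSS]{LNSSS} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling and M.~Shimozono, A uniform model for Kirillov--Reshetikhin crystals III, arXiv:1511.00465.
\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Na1]{Na1} K.~Naoi, Fusion products of Kirillov--Reshetikhin modules and the $X=M$ conjecture, Adv. Math. 231 (2012).
\bibitem[Na2]{Na2} K.~Naoi, Demazure crystals and tensor products of perfect Kirillov--Reshetikhin crystals with various levels, J. Algebra 374 (2013).
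\bibitem[ST]{ST} A.~Schilling and P.~Tingley, Demazure crystals, Kirillov--Reshetikhin crystals, and the energy function, Electron. J. Combin. 19 (2012).
\bibitem[Sp]{Sp} T.~A.~Springer, Regular elements of finite reflection groups, Invent. Math. 25 (1974).
\end{thebibliography}

\end{document}
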